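\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Mad}{\operatorname{Mad}}
\newcommand{\pon}{\vec{\chi}}
\def\bqed{\hfill $\blacksquare$}

\begin{document}

\title{A linear bound on the proper orientation number of $r$-partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orientation of a graph $G$ is proper if adjacent vertices have distinct out-degrees, and $\pon(G)$ is the least possible maximum out-degree of such an orientation. Chen, Mohar and Wu (JCTB, 2023) showed that $\pon(G)$ exceeds $\lceil\frac12\Mad(G)\rceil$ by $O(r\log r/\log\log r)$ when $G$ is $r$-partite, where $\Mad(G)$ is the maximum average degree, and asked whether the excess is $O(r)$. Wang, Wang and Yu proved that the excess is at most $7$ for $r=3$, and that it can be as large as $\lfloor\frac52r\rfloor-2$ in general.

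We answer the question affirmatively: every $r$-partite graph satisfies $\pon(G)\le\lceil\frac12\Mad(G)\rceil+\lceil\frac{27}{7}r\rceil-5$. Thus the largest possible excess is $\Theta(r)$. We also prove that $\pon(G)\le 2\lceil\frac12\Mad(G)\rceil+2r-2$. This lowers the bound for planar graphs from $14$ to $12$ and the bound for outerplanar graphs from $9$ to $8$, and gives $\pon(G)\le 4d$ for $d$-degenerate graphs.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. An orientation $D$ of a graph $G$ is \emph{proper} if $d^+_D(u)\neq d^+_D(v)$ whenever $uv\in E(G)$. The \emph{proper orientation number} $\pon(G)$ is the least integer $M$ for which $G$ has a proper orientation with all out-degrees at most $M$.

Proper orientations are a directed relative of the 1-2-3 Conjecture of Karo\'nski, {\L}uczak and Thomason \cite{KLT}, now a theorem of Keusch \cite{K}. Borowiecki, Grytczuk and Pil\'sniak \cite{BGP} observed that every graph has one. The parameter $\pon(G)$ was first studied in its own right by Ahadi and Dehghan \cite{AD}, who showed that it is NP-hard to compute.

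There are two obvious reasons for $\pon(G)$ to be large. The out-degrees of a proper orientation form a proper coloring, so $\pon(G)\ge\chi(G)-1$. Counting the edges of a densest subgraph gives $\pon(G)\ge\lceil\frac12\Mad(G)\rceil$, where
$$\Mad(G)=\max_{\emptyset\ne H\subseteq G}\frac{2|E(H)|}{|V(H)|}$$
is the \emph{maximum average degree}. Araujo, Cohen, de Rezende, Havet and Moura \cite{ACD} asked whether $\pon(G)$ is bounded by a function of $\Mad(G)$. Chen, Mohar and Wu proved this in a strong form.

\begin{thm}[Chen, Mohar and Wu \cite{CM}]\label{CMW}
Every $r$-partite graph $G$ satisfies $\pon(G)\le\frac12\Mad(G)+O(\frac{r\log r}{\log\log r})$. Every bipartite graph $G$ satisfies $\pon(G)\le\lceil\frac12\Mad(G)\rceil+3$, and the constant $3$ is best possible.
\end{thm}

For $r\ge2$, let $f(r)$ be the least integer such that $\pon(G)\le\lceil\frac12\Mad(G)\rceil+f(r)$ for all $r$-partite graphs $G$. Chen, Mohar and Wu \cite[Question 7.3]{CM} asked whether $f(r)=O(r)$. Wang, Wang and Yu showed that nothing smaller is possible, and improved the upper bound for $r=3$.

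\begin{thm}[Wang, Wang and Yu \cite{WWY}]\label{WWY}
We have $f(3)\le7$, and $f(r)\ge\lfloor\frac52r\rfloor-2$ for all $r\ge3$.
\end{thm}

Wu and Lu \cite{WL} then obtained a linear bound for a special family of $3(D+1)$-partite graphs. If $V(G)$ can be split into three sets, each inducing a subgraph of maximum degree at most $D$, then $\pon(G)\le\lceil\frac12\Mad(G)\rceil+\lfloor\frac{48}{5}D\rfloor+8$. They deduced the conjecture of \cite{CM} that graphs of genus $g\ge1$ have proper orientation number $O(\sqrt g)$.

Planar graphs have received particular attention. Araujo, Havet, Linhares Sales and Silva \cite{AH} found a planar graph with $\pon(G)\ge10$ and an outerplanar graph with $\pon(G)\ge7$. The best previous upper bounds are as follows.

\begin{thm}[\cite{CM} and \cite{WWY}, respectively]\label{oldplanar}
Planar graphs satisfy $\pon(G)\le14$, and outerplanar graphs satisfy $\pon(G)\le9$.
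\end{thm}

Our main result answers the question of Chen, Mohar and Wu.

\begin{thm}\label{main}
For every $r\ge2$ and every $r$-partite graph $G$,
$$\pon(G)\le\left\lceil\frac{\Mad(G)}2\right\rceil+\left\lceil\frac{27r}{7}\right\rceil-5 .$$
\end{thm}

The additive term equals $4r-5-\lfloor r/7\rfloor$. For $r=2$ and $r=3$ it is $3$ and $7$, so these two cases are the bounds of Theorems \ref{CMW} and \ref{WWY}; we prove the theorem for all $r\ge4$. Together with Theorem \ref{WWY} it gives
$$\left\lfloor\tfrac52r\right\rfloor-2\le f(r)\le\left\lceil\tfrac{27}7r\right\rceil-5 ,$$
which determines $f(r)$ within a factor of $1.55$. We do not determine the optimal coefficient of $r$, and we have no reason to think that it is $27/7$. The value of $f(3)\in\{5,6,7\}$ also remains open.

Our second result is stronger when $\Mad(G)$ is small compared with $r$.

\begin{thm}\label{second}
For every $r\ge2$ and every $r$-partite graph $G$,
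$$\pon(G)\le2\left\lceil\frac{\Mad(G)}2\right\rceil+2r-2 .$$
\end{thm}

A planar graph has $\Mad(G)<6$ and is $4$-partite by the Four Color Theorem \cite{RSST}. A $d$-degenerate graph has $\Mad(G)\le2d$ and is $(d+1)$-partite, and outerplanar graphs are $2$-degenerate. Finally, a graph with $\Mad(G)\le2k$ is $(2k+1)$-partite. So Theorem \ref{second} has the following consequences, which improve both parts of Theorem \ref{oldplanar}.

\begin{thm}\label{cor}
Let $G$ be a graph.

\smallskip
\noindent{\rm(i)} If $G$ is planar, then $\pon(G)\le12$.

\noindent{\rm(ii)} If $G$ is $d$-degenerate, then $\pon(G)\le4d$. In particular, $\pon(G)\le8$ if $G$ is outerplanar.

\noindent{\rm(iii)} In all cases, $\pon(G)\le6\lceil\frac12\Mad(G)\rceil$.
\end{thm}

Part (ii) is tight for trees \cite{ACD}, and it applies to all graphs of treewidth at most $d$. Part (iii) shows that $\pon(G)$ and $\Mad(G)$ are within a constant factor of each other; the previous upper bound was $O(d\log d/\log\log d)$ for $d=\Mad(G)$ \cite{CM}.

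We work in the framework of Chen, Mohar and Wu \cite{CM}. Potential out-degrees, gaps, gap capping, fractional orientations and their rounding along paths all come from that paper. So does the use of extremal independent sets together with Hall's theorem, which was developed further in \cite{WWY,WL}. The new ingredients are two conditions that can be maintained for arbitrarily many steps while some gaps are still positive (Lemma \ref{safe} and Claim \ref{keep}), and the estimate in Lemma \ref{wait}.

We prove Theorem \ref{main} in Section 2 and Theorem \ref{second} in Section 3. Throughout, $[a,b]$ is the set of integers from $a$ to $b$, and $(u,v)$ is the arc from $u$ to $v$. The parts of an $r$-partite graph are allowed to be empty.

\section{Proof of Theorem \ref{main}}

\noindent{\bf Sketch.}
We assign the out-degrees $M,M-1,\dots,0$ in this order, each to an independent set. A vertex whose potential out-degree exceeds the current value has a positive \emph{gap}. When we select such a vertex, it must pass its gap on to its neighbors. There are three steps.

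\smallskip
\noindent(1) We first go through the parts cyclically, and select every vertex of the current part whose potential out-degree is large enough. This makes all gaps smaller than $r$.

\smallskip
\noindent(2) We then order the parts, and call a vertex \emph{safe} if its gap is not positive or it has many neighbors in earlier parts. A maximum independent set, with ties broken in favor of later parts, keeps safe vertices safe. Hence we do not need to remove all positive gaps within $O(r)$ values. It is enough to make every vertex safe.

\smallskip
\noindent(3) An unsafe vertex has few neighbors in earlier parts, so it can pass its whole gap to later parts. Thus one value suffices to make one more part safe. The bound comes from estimating the cost to the parts that are still waiting.

\subsection{Rounds}

\begin{lem}[Hakimi \cite{H}]\label{hakimi}
Let $k\ge0$ be an integer. If $\Mad(G)\le2k$, then $G$ has an orientation with all out-degrees at most $k$.
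\end{lem}

Let $G$ have independent parts $V_1,\dots,V_r$, put $k=\lceil\frac12\Mad(G)\rceil$, and fix an orientation $D_0$ given by Lemma \ref{hakimi}. We say that $v$ \emph{owns} the edge $uv$ if $(u,v)$ is an arc of $D_0$. Thus every vertex owns all but at most $k$ of its edges.

To \emph{half-orient} an edge $uv$ is to choose $p(u,v),p(v,u)\in\{0,\frac12,1\}$ with sum $1$. The edge is \emph{split} if both values are $\frac12$. The out-degree $d_p^+(v)$ is the sum of $p(v,u)$ over the half-oriented edges $vu$.

Fix an integer $M$. A \emph{state at level $t$} consists of a set $F$ of \emph{finished} vertices and a half-orientation of exactly those edges that have an end in $F$. We require that every finished vertex has an integer out-degree in $[t+1,M]$, and that adjacent finished vertices have different out-degrees. We start at level $M$ with $F=\emptyset$.

In any state, write $H=G-F$. For $v\in V(H)$, let $o(v)$ be the number of edges of $H$ owned by $v$. The \emph{potential out-degree} and the \emph{gap} of $v$ are
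$$d_p(v)=d_p^+(v)+d_H(v)\qquad\text{and}\qquad g(v)=d_p(v)-t .$$
Note that $2g(v)$ is an integer. We call $v$ \emph{active} if $g(v)\ge0$, \emph{open} if $g(v)>0$, and \emph{closed} if $g(v)\le0$. These terms apply only to vertices of $H$.

\begin{lem}[cf. \cite{CM}]\label{round}
Any state can be changed, keeping $t$, $F$ and the out-degrees on $F$, so that all closed vertices have integer gaps. In this change no positive gap increases, and a gap $g\le0$ becomes at most $\lceil g\rceil$. Moreover, if $F=V(G)$ in some state, then $\pon(G)\le M$.
\end{lem}

\begin{proof}
Let $J$ be the graph formed by the split edges. A vertex has non-integer out-degree if and only if it has odd degree in $J$. If $v$ is a closed vertex of this kind, then $J$ contains a path from $v$ to another vertex $u$ of odd degree, and $u\notin F$. Orient this path from $v$ to $u$. Then $g(v)$ rises by $\frac12$ and $g(u)$ falls by $\frac12$, both become integers, and no other out-degree changes. Repeating this proves the first assertion.

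If $F=V(G)$, then all degrees in $J$ are even. Decompose $J$ into cycles and orient each of them cyclically. This gives an orientation of $G$ with the same out-degrees, and it is proper.
\end{proof}

A \emph{round} turns a state at level $t$ into a state at level $t-1$. We choose an independent set $A$ of active vertices, possibly empty. For each $v\in A$ we choose numbers $b(v,u)\in\{0,\frac12,1\}$, for $u\in N_H(v)$, with
$$\sum_{u\in N_H(v)}b(v,u)=g(v),$$
and we say that $v$ \emph{passes} $b(v,u)$ to $u$. We set $p(u,v)=b(v,u)$ and $p(v,u)=1-b(v,u)$, and add $A$ to $F$. Every vertex of $A$ now has out-degree exactly $t$, so we have a state at level $t-1$. The gap of a vertex $u\in V(H)\setminus A$ becomes
\begin{equation}\label{gap}
g(u)+1-\delta(u),\qquad\text{where}\quad\delta(u)=\sum_{v\in N_H(u)\cap A}\bigl(1-b(v,u)\bigr)\ge0 .
\end{equation}
We end the round by applying Lemma \ref{round}. This last step opens no closed vertex and does not change $H$. Round $i$ starts at level $t_i=M-i+1$.

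At the start of every round, closed vertices have integer gaps. So \eqref{gap} shows:
\begin{equation}\label{inactive}
\text{a vertex of $H$ that is not active at the start of a round is closed at its end.}
\end{equation}

Let $\theta\in\{\frac12,1\}$. Given at least $g(v)/\theta$ edges of $H$ at $v$, the vertex $v\in A$ can pass its whole gap along these edges, passing at most $\theta$ along each. We call this \emph{spreading the gap at rate $\theta$} over these edges.

\subsection{Controlling the waiting vertices}

A round is \emph{$\theta$-fair} to a vertex $u\in V(H)\setminus A$ if the following hold.

\smallskip
\noindent(F1) If $u$ is active, then it has a neighbor in $A$.

\noindent(F2) Each neighbor $v\in A$ passes at most $\theta$ to $u$, and passes nothing if $u$ owns $uv$.

\smallskip
Suppose that every open vertex satisfies $o(v)\ge g(v)/\theta$. A \emph{capping round for $V_j$ at rate $\theta$} takes for $A$ a maximal independent set of active vertices containing all active vertices of $V_j$. Each $v\in A$ spreads its gap at rate $\theta$ over the edges it owns. Such a round is $\theta$-fair to every vertex of $H-A$. By \eqref{inactive}, it leaves every unfinished vertex of $V_j$ closed.

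\begin{lem}\label{wait}
Let $u$ be unfinished at the start of round $i$. Suppose that each round $e<i$ was $\theta_e$-fair to $u$, where $\theta_e\in\{\frac12,1\}$. Then the following hold at the start of round $i$.

\smallskip
\noindent{\rm(i)} $o(u)\ge g(u)+t_i-k$.

\noindent{\rm(ii)} If $u$ is open, but was closed at the start of some round in $[a,i]$, then for every $\lambda\ge2$,
$$o(u)-\lambda g(u)\ge t_a-k-\lambda\sum_{e=a}^{i-1}\theta_e .$$
\end{lem}

\begin{proof}
(i) The inequality says that $o(u)\ge d_p(u)-k$, which is true initially. When an edge owned by $u$ leaves $H$, both sides fall by $1$, by (F2). When any other edge at $u$ leaves $H$, the left side is unchanged and the right side does not increase. Lemma \ref{round} raises $d_p(u)$ at most to $\lceil d_p(u)\rceil$, which is harmless because $o(u)$ and $k$ are integers.

(ii) Let $c\in[a,i-1]$ be the last round at whose start $u$ was closed. By \eqref{inactive}, its gap was then $0$. Since $\lambda\theta_e\ge1$ for all $e$, part (i) shows that at the start of round $c$,
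$$o(u)-\lambda g(u)\ge t_c-k\ge t_a-k-\lambda\sum_{e=a}^{c-1}\theta_e .$$
It remains to show that $o(u)-\lambda g(u)$ falls by at most $\lambda\theta_e$ in each round $e\in[c,i-1]$. In this round $u$ is active. Suppose that it is joined to $A$ by $x$ edges that it owns and by $y$ other edges. Then $x+y\ge1$ by (F1), and $\delta(u)\ge x+(1-\theta_e)y$ by (F2). As $u$ is open at the end of the round, Lemma \ref{round} does not increase its gap. By \eqref{gap}, the change in $o(u)-\lambda g(u)$ is at least
$$-x+\lambda\bigl(x+(1-\theta_e)y-1\bigr).$$
This is at least $-1\ge-\lambda\theta_e$ if $x\ge1$, and at least $-\lambda\theta_e$ if $x=0$.
\end{proof}

\subsection{Safe vertices}

Let $W_0,\dots,W_{r-1}$ be an ordering of the parts. The vertices of $W_a$ have \emph{rank} $a$. For $v\in V(H)$, let $\ell(v)$ be the number of neighbors of $v$ in $H$ that have smaller rank. A vertex $v\in V(H)$ of rank $a$ is \emph{safe} if it is closed or
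$$\ell(v)\ge2g(v)+a .$$
The next lemma is the heart of the proof.

\begin{lem}\label{safe}
Let $j\in[1,r-1]$ and $\theta\in\{\frac12,1\}$. Suppose that at the start of a round every vertex of $H$ of rank less than $j$ is safe. Suppose also that
\begin{equation}\label{need}
o(v)\ge\Bigl(2+\frac1\theta\Bigr)g(v)+j-1
\end{equation}
for every unsafe vertex $v$ of rank $j$ and every open vertex $v$ of rank greater than $j$. Then the round can be performed so that:

\smallskip
\noindent{\rm(i)} it is $\theta$-fair to every vertex of $H-A$ of rank greater than $j$;

\noindent{\rm(ii)} afterwards, every unfinished vertex of rank at most $j$ is safe.
\end{lem}

\begin{proof}
Let $U$ be the set of active vertices of rank at most $j$, and let $A_0\subseteq U$ be the set of unsafe vertices of rank $j$. Among all independent sets $A_1$ with $A_0\subseteq A_1\subseteq U$, choose one of maximum size and, subject to this, with the largest sum of ranks. Extend $A_1$ to a maximal independent set $A$ of active vertices. Every vertex of $U\setminus A_1$ has a neighbor in $A_1$, so all vertices of $A\setminus A_1$ have rank greater than $j$.

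Call $u\in U\setminus A_1$ \emph{private to $v$} if $v$ is its only neighbor in $A_1$.

\begin{claim}\label{private}
If $u$ is private to $v$, then $u$ has smaller rank than $v$. If $v\in A_1\setminus A_0$ has rank $a$, then at most $a$ vertices are private to $v$.
\end{claim}

Indeed, adjacent vertices have different ranks, so the first statement is clear when $v\in A_0$. When $v\notin A_0$, replacing $v$ by a private vertex of larger rank would increase the sum of ranks. Replacing $v$ by two non-adjacent private vertices would increase $|A_1|$. So the vertices private to $v$ form a clique in $W_0\cup\dots\cup W_{a-1}$, and the claim follows.

\smallskip
We now say how each open vertex $v\in A$ passes its gap. The other vertices of $A$ have gap $0$ and pass nothing.

\smallskip
\noindent(O.1) If $v\in A_1\setminus A_0$, then $v$ is safe. By Claim \ref{private}, it has at least $2g(v)$ neighbors in $H$ of smaller rank that are not private to it. It passes $\frac12$ to each of $2g(v)$ such neighbors.

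\smallskip
\noindent(O.2) If $v\in A_0$, then $\ell(v)\le2g(v)+j-1$, because $v$ is unsafe and $2g(v)$ is an integer. By \eqref{need}, it owns at least $g(v)/\theta$ edges of $H$ leading to ranks greater than $j$. It spreads its gap over these edges at rate $\theta$.

\smallskip
\noindent(O.3) If $v\in A\setminus A_1$, then $o(v)\ge g(v)/\theta$ by \eqref{need}. It spreads its gap at rate $\theta$ over the edges it owns.

\smallskip
Nothing is passed to a vertex of rank greater than $j$ in (O.1). Hence (i) follows from (O.2), (O.3) and the maximality of $A$.

For (ii), let $u\in V(H)\setminus A$ have rank at most $j$. Since $A_0\subseteq A$, the vertex $u$ is safe at the start of the round. By \eqref{inactive} we may assume that $u\in U$. Let $u$ have $x$ neighbors of smaller rank and $y$ neighbors of larger rank in $A_1$, so that $x+y\ge1$. Those of smaller rank pass nothing to $u$. Those of larger rank pass at most $\frac12$ each, and nothing if $u$ is private to them. We claim that
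$$\delta(u)\ge1+\frac x2 .$$
If $x+y=1$, then $u$ is private to its neighbor in $A_1$. So $x=0$ by Claim \ref{private}, and $\delta(u)\ge1$. If $x+y\ge2$, then $\delta(u)\ge x+\frac y2\ge1+\frac x2$.

By \eqref{gap}, the gap of $u$ falls by at least $\frac x2$. On the other hand, $\ell(u)$ falls by exactly $x$, since $A\setminus A_1$ contains only vertices of rank greater than $j$. Thus $u$ stays closed if it was closed, and $\ell(u)-2g(u)$ does not decrease. So $u$ is still safe, and the application of Lemma \ref{round} preserves this.
\end{proof}

\subsection{The construction}

By Theorems \ref{CMW} and \ref{WWY}, we may assume that $r\ge4$. Put
$$s=2+\Bigl\lfloor\frac r7\Bigr\rfloor,\qquad C=4r-3-s=\Bigl\lceil\frac{27r}7\Bigr\rceil-5,\qquad M=k+C .$$
Then $t_i-k=C-i+1$, and since $r\ge4$ we have
\begin{equation}\label{s}
s\ge2,\qquad 7(s-2)\le r,\qquad 3s\le r+2 .
\end{equation}
In particular, $s\le r-2$. Read the subscripts of $V_1,\dots,V_r$ modulo $r$, and order the parts by $W_a=V_{s+a}$ for $a\in[0,r-1]$. Define the rates
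$$\theta_i=\begin{cases}\frac12&\text{if }r<i\le2r,\\[2pt] 1&\text{otherwise.}\end{cases}$$

\noindent{\bf Step 1.} For $i=1,\dots,r+s$, round $i$ is a capping round for $V_i$ at rate $\theta_i$.

\smallskip
\noindent{\bf Step 2.} For $j=1,\dots,r-2$, round $r+s+j$ is given by Lemma \ref{safe} with this $j$ and with $\theta=\theta_{r+s+j}$.

\smallskip
We check by induction that these rounds can be performed. For $i\le r$, Lemma \ref{wait}(i) gives $o(v)\ge g(v)$ for all $v\in V(H)$, since $C-i+1\ge0$. So the first $r$ rounds are possible.

Now let $m\in[1,r+s-1]$, suppose that the first $r+m-1$ rounds have been performed, and put $j=m-s$. Let $v$ be an open vertex of rank at least $j$; this is no restriction on the rank if $m\le s$. Each earlier round $e$ was $\theta_e$-fair to $v$. Moreover, some round in $[m,r+m-1]$ was a capping round for the part containing $v$. This is clear if $m\le s$. If $m>s$ and $v$ has rank $a\ge j$, it is round $s+a$. Hence $v$ was closed at the start of some round in $[m+1,r+m]$, and Lemma \ref{wait}(ii) gives
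\begin{equation}\label{key}
o(v)-\lambda g(v)\ge C-m-\lambda S_m\qquad(\lambda\ge2),
\end{equation}
where
$$S_m=\sum_{e=m+1}^{r+m-1}\theta_e=\begin{cases}\frac12(2r-m-1)&\text{if }m\le r,\\[2pt] \frac12(m-2)&\text{if }m>r.\end{cases}$$
We use \eqref{key} in four ranges of $m$.

\smallskip
\noindent(a) Let $m\le s$. With $\lambda=2$ we get $o(v)-2g(v)\ge2r-2-s\ge0$. So round $r+m$ can be a capping round at rate $\frac12$, and Step 1 can be completed. Its last round is a capping round for $V_{r+s}=W_0$, so all unfinished vertices of rank $0$ are then closed, and hence safe.

\smallskip
\noindent(b) Let $s<m\le r$, so that $\theta_{r+m}=\frac12$. With $\lambda=4$ we get
$$o(v)-4g(v)\ge C-m-2(2r-m-1)=m-s-1=j-1,$$
which is \eqref{need}.

\smallskip
\noindent(c) Let $r<m\le r+s-2$, so that $\theta_{r+m}=1$. By \eqref{s}, $\frac72m\le4r$. With $\lambda=3$ we get
$$o(v)-3g(v)\ge C-m-\tfrac32(m-2)=4r-s-\tfrac52m\ge m-s=j,$$
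so \eqref{need} holds again.

\smallskip
In (b) and (c), the unfinished vertices of rank less than $j$ are safe by induction, so Lemma \ref{safe} applies. Thus Step 2 can be completed, and after it every unfinished vertex of rank at most $r-2$ is safe.

\smallskip
\noindent(d) Let $m=r+s-1$, so that Step 2 has just ended and $v$ has rank $r-1$. With $\lambda=2$, \eqref{key} and \eqref{s} give
$$o(v)-2g(v)\ge C-2m+2=2r+1-3s\ge r-1 .$$
Since $\ell(v)=d_H(v)\ge o(v)$, the vertex $v$ is safe as well.

\smallskip
\noindent{\bf Step 3.} Every vertex of $H$ is now safe, and the level is $k+2r-1-2s>0$. We apply Lemma \ref{safe} repeatedly with $j=r-1$. Condition \eqref{need} is vacuous, and all unfinished vertices remain safe. We continue until we reach a state at level $-1$.

At level $-1$, a vertex $v\in V(H)$ would have $g(v)\ge d_H(v)+1>\ell(v)$, and so would not be safe. Hence $F=V(G)$, and Lemma \ref{round} gives $\pon(G)\le M=k+\lceil\frac{27}7r\rceil-5$.
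\bqed

\section{Proof of Theorem \ref{second}}

We keep the notation of Sections 2.1 and 2.2, now with $r\ge2$ and $M=2k+2r-2$. Every amount passed in this section is $0$ or $1$. So no edge is ever split, all gaps are integers, and Lemma \ref{round} changes nothing at the end of a round.

\smallskip
\noindent{\bf Step 1.} For $i=1,\dots,r$, round $i$ is a capping round for $V_i$ at rate $1$. This is possible by Lemma \ref{wait}(i), since $t_i\ge k$. We arrive at level $t=2k+r-2$.

\begin{claim}\label{start}
At this point, every $v\in V(H)$ satisfies $o(v)-n(v)\ge2g(v)+r-2$, where $n(v)=d_H(v)-o(v)$.
\end{claim}

\begin{proof}
We first show that $g(v)\le d_p^+(v)$. If $v\in V_i$, this holds after round $i$, when $v$ is closed. Consider a later round of Step 1. If $v$ is not active, it is closed afterwards. If $v$ is active, it has a neighbor $w\in A$. When $w$ passes nothing to $v$, the gap of $v$ does not increase. When $w$ passes $1$ to $v$, the out-degree $d_p^+(v)$ rises by at least $1$ and the gap rises by at most $1$. As $d_p^+(v)$ never decreases, the inequality is preserved.

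By Lemma \ref{wait}(i), $o(v)\ge g(v)+t-k$. Since $d_p^+(v)+o(v)+n(v)=g(v)+t$, it follows that $n(v)\le k-d_p^+(v)\le k-g(v)$. Therefore $o(v)-n(v)\ge2g(v)+t-2k=2g(v)+r-2$.
\end{proof}

\noindent{\bf Step 2.} Direct each edge of $H$ away from its owner, and then delete the arcs of directed cycles, one cycle at a time, until an acyclic digraph $D$ on $V(H)$ remains. Deleting a directed cycle does not change the difference between out-degree and in-degree at any vertex. So Claim \ref{start} gives
\begin{equation}\label{inv}
d_D^+(v)-d_D^-(v)\ge2g(v)+r-2\qquad\text{for every open vertex }v .
\end{equation}
The digraph $D$ is only used for counting; the edges of the deleted cycles remain in $H$. Fix a numbering $\pi$ of $V(H)$ with $\pi(v)>\pi(u)$ for every arc $(v,u)$ of $D$. From now on, whenever a vertex is finished, we delete it from $D$.

\begin{claim}\label{keep}
If \eqref{inv} holds at the start of a round, then the round can be performed so that \eqref{inv} holds at its end.
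\end{claim}

\begin{proof}
Let $U$ be the set of active vertices. Choose an independent set $A\subseteq U$ of maximum size and, subject to this, with $\sum_{v\in A}\pi(v)$ as large as possible. For $i\in[1,r]$ and $S\subseteq(U\cap V_i)\setminus A$, the set $(A\setminus N(S))\cup S$ is independent, so $|N(S)\cap A|\ge|S|$. By Hall's theorem, there is a matching $L_i$ of $(U\cap V_i)\setminus A$ into $A$.

A vertex of $A\cap V_i$ is not covered by $L_i$. Hence each $v\in A$ is incident with at most $r-1$ edges of $L=L_1\cup\dots\cup L_r$. If $v$ is open, then $g(v)\ge1$, and \eqref{inv} gives $d_D^+(v)\ge g(v)+r-1$. So we can let $v$ pass $1$ along each of $g(v)$ arcs of $D$ that leave $v$ and are not edges of $L$.

Every $u\in U\setminus A$ is joined to $A$ by an edge of $L$, so $\delta(u)\ge1$. By \eqref{gap} and \eqref{inactive}, no closed vertex becomes open. Now let $u\notin A$ be open. Suppose that $A$ contains $x$ out-neighbors of $u$ in $D$, $y$ in-neighbors of $u$ in $D$, and $z$ other neighbors of $u$ in $H$. Only in-neighbors can pass anything to $u$, so $\delta(u)\ge\max\{1,x+z\}$. The quantity $d_D^+(u)-d_D^-(u)-2g(u)$ changes by
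$$-x+y+2\bigl(\delta(u)-1\bigr).$$
This is non-negative if $x=0$, and it is at least $x-2\ge0$ if $x\ge2$. Suppose that $x=1$, and let $v\in A$ be the out-neighbor of $u$. Since $\pi(u)>\pi(v)$, the set $(A\setminus\{v\})\cup\{u\}$ is not independent. Thus $y\ge1$ or $z\ge1$, and in both cases the change is non-negative.
\end{proof}

We apply Claim \ref{keep} until we reach level $-1$. A vertex $v\in V(H)$ would then have $g(v)\ge d_H(v)+1>d_D^+(v)$, contrary to \eqref{inv}. Hence $F=V(G)$, and $\pon(G)\le M=2k+2r-2$.
\bqed

\end{document}
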